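\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}
\numberwithin{equation}{section}
\def\bK{\mathbb K}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\ep{\epsilon}
\def\Ad{\operatorname{Ad}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{When Does Every Quasi-multiplier Split, and When is Every Small Perturbation Trivial?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first question goes back to Akemann and Pedersen, and we settle it for $\sigma$-unital $C^*$-algebras. Every quasi-multiplier is the sum of a left and a right multiplier exactly when a canonical series of ideals has finite length. For the second question, we show that a separable $C^*$-algebra which is rigid under perturbations, in the strong sense of Kadison and Kastler, satisfies this condition and is of type I. Thus no infinite dimensional separable simple unital $C^*$-algebra is rigid, not even the CAR algebra. We determine all the rigid separable algebras that are simple or stable.
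\end{abstract}

\section*{0 Introduction}

Let $A$ be a $C^*$-algebra, viewed inside its enveloping von Neumann algebra $A^{**}$. The left multipliers, right multipliers and quasi-multipliers of $A$ are the elements $T$ of $A^{**}$ which satisfy $TA\subset A$, $AT\subset A$ and $ATA\subset A$, respectively. They form norm closed spaces $LM(A)$, $RM(A)$ and $QM(A)$, and the multiplier algebra is $M(A)=LM(A)\cap RM(A)$; see \cite[\S3.12]{P1}. We say that a quasi-multiplier \emph{splits} if it lies in $LM(A)+RM(A)$.

Akemann and Pedersen \cite{AP} asked in 1973 whether every quasi-multiplier splits. McKennon \cite{M} found a non-separable counterexample, and Brown \cite{B1} a separable one. Lin \cite{L} gave a general criterion, solved the problem for stable algebras, and treated some other classes. Later Brown \cite{B2} proved that a $\sigma$-unital algebra has $QM(A)=M(A)$ precisely when it is the direct sum of a dual algebra and a locally unital one.

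We show that Brown's condition is the first level of a hierarchy which governs the question of Akemann and Pedersen. Every $C^*$-algebra has a canonical increasing series of ideals, and Brown's algebras are those for which the series reaches $A$ in one step. Theorem 2.3 says that, for $\sigma$-unital $A$, all quasi-multipliers split if and only if the series reaches $A$ in finitely many steps. Otherwise $LM(A)+RM(A)$ is neither dense nor closed in $QM(A)$.

Quasi-multipliers were connected in \cite{B1} with the perturbation theory of Kadison and Kastler \cite{KK}. For $C^*$-subalgebras $A$ and $B$ of a common $C^*$-algebra, let $d(A,B)$ be the Hausdorff distance between their unit balls, and let $\iota$ be the inclusion map of $A$. We call $A$ \emph{rigid} if for each $\ep>0$ there is $\delta>0$ such that, in any ambient $C^*$-algebra, $d(A,B)<\delta$ implies that some isomorphism $\theta$ of $A$ onto $B$ has $\|\theta-\iota\|<\ep$. This is necessary for what is often called strong Kadison--Kastler stability, in which $\theta$ must be implemented by a unitary near $1$.

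Positive results of this kind are known for injective von Neumann algebras and for some type I algebras; see \cite{C}, \cite{PR} and the history in \cite{CSSWW}. Johnson \cite{J} showed that $C[0,1]\otimes\bK$ is not rigid, and \cite{B1} contains a similar example. By \cite{CSSWW}, a separable nuclear algebra is isomorphic to every sufficiently close algebra, and the isomorphism can be taken close to $\iota$ on any given finite set. To our knowledge it has been open whether uniform closeness can be achieved for UHF algebras, or for any other infinite dimensional separable simple unital algebra.

It never can. Theorem 3.3 shows that \emph{no separable $C^*$-algebra outside type I is rigid}. This applies, for example, to UHF algebras, Cuntz algebras, irrational rotation algebras, the Jiang--Su algebra and $C^*_r(\mathbb F_2)$. We also show that all quasi-multipliers of a rigid $\sigma$-unital algebra split, and that the converse holds for separable stable algebras. We do not obtain a description of all rigid algebras of type I.

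Both negative results come from choosing terms of a central sequence one after another, each much later than the last. In the first case this makes left and right multipliers look triangular, and the contradiction comes from the unboundedness of triangular truncation, as in the examples of Brown and Lin. In the second case it makes an automorphism look multiplicative on words. Our perturbation, however, is controlled by one of the counting functions of Brooks \cite{Br}, which is additive only up to a bounded error.

\section{Preliminaries.}

Ideals are closed and two-sided, $1$ is the identity of $A^{**}$, and $\bK$ is the algebra of compact operators on $\ell^2$. An algebra is elementary if it is isomorphic to the compact operators on some Hilbert space, dual if it is a direct sum of elementary algebras, and stable if $A\cong A\otimes\bK$.

We say that an ideal $J$ \emph{has a unit in} $A$ if there is $u\in A$ with $ux=xu=x$ for all $x\in J$. So $A$ is locally unital in the sense of \cite{B2} when such ideals generate $A$. Let $N(A)$ be the ideal generated by the elementary ideals together with the ideals that have a unit in $A$. Define ideals $N_k$ of $A$ by
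$$N_0=\{0\},\qquad N_{k+1}/N_k=N(A/N_k).$$
The \emph{length} $\ell(A)$ is the least $n$ with $N_n=A$, and is $\infty$ if there is no such $n$. The next fact is implicit in \cite{B2}.

\begin{prop}
If $T\in QM(A)$, then $TN(A)\subset N(A)$ and $N(A)T\subset N(A)$.
\end{prop}

\begin{proof}
Let $J$ be one of the generating ideals and let $x\in J$. Then $Tx\in J^{**}$. If $u\in A$ is a unit for $J$, it is also a unit for $J^{**}$, so $Tx=uTx\in A\cap J^{**}=J$. If $J$ is elementary, it is an ideal of $J^{**}$. Writing $x=x_1x_2$ with $x_1,x_2\in J$, we get $Tx=(Tx_1)x_2\in J$. The second inclusion follows by taking adjoints.
\end{proof}

Together with the theorem of \cite{B2}, this shows that a $\sigma$-unital algebra has $QM(A)=M(A)$ if and only if $\ell(A)\le1$. A simple algebra has length $1$ if it is unital or elementary, and length $\infty$ otherwise.

If a non-zero ideal $J$ has a unit in $A$, then the quotient of $A$ by the annihilator of $J$ is non-zero and unital. A stable algebra has no such quotient, so in that case $N(A)$ is the largest dual ideal. Hence a stable algebra has finite length if and only if it has a finite composition series with dual quotients. For example, if $X$ is compact, $C(X)\otimes\bK$ has finite length exactly when the $n$th derived set of $X$ is empty for some $n<\infty$.

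When $A$ is $\sigma$-unital we fix a strictly positive element $e$. It has zero kernel in $A^{**}$, and $eA$ and $Ae$ are dense in $A$. Therefore $T$ belongs to $LM(A)$, $RM(A)$ or $QM(A)$ as soon as $Te$, $eT$ or $eTe$, respectively, belongs to $A$. Also
\begin{equation}
\lim_{\delta\to0}\|\chi_{(0,\delta)}(e)a\|=0,\qquad a\in A.
\end{equation}
Let $I_\delta$ be the ideal generated by the elements $\varphi(e)$, where $\varphi$ is continuous with compact support in $(0,\delta)$. If $u=\min(e/\delta,1)$, then $(1-u)e\in I_\delta$, so $u$ maps to an identity of $A/I_\delta$.

The following lemma is a localized form of the argument in \cite[Lemmas 2.1--2.3]{B2}.

\begin{lem}
Let $A$ be $\sigma$-unital and let $C$ be a hereditary $C^*$-subalgebra which is not contained in $N_{k+1}$. Then there are mutually orthogonal positive elements $b_1,b_2,\dots$ of $C$ such that $I_{1/j}\,b_j\not\subset N_k$ for all $j$.
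\end{lem}

\begin{proof}
Orthogonal sequences of positive elements lift from quotients \cite[\S10.1]{Lo}, and the image of $I_\delta$ in $A/N_k$ is the corresponding ideal for the image of $e$. So we may assume $k=0$. The sets $D_m=C\cap I_{1/m}$ form a decreasing sequence of ideals of $C$.

\underline{Case 1.} For every $m$ there is $m'>m$ such that $D_{m'}$ is not essential in $D_m$. Choose $m_1<m_2<\cdots$ and non-zero positive $b_j\in D_{m_j}$ with $b_jD_{m_{j+1}}=\{0\}$. These elements are mutually orthogonal, and $I_{1/j}b_j\ne\{0\}$ because $b_j\in I_{1/j}$.

\underline{Case 2.} There is $m$ such that $D_{m'}$ is essential in $D_m$ for all $m'>m$. If $D_m$ is infinite dimensional, it contains an infinite orthogonal sequence of non-zero positive elements \cite[Lemma 1.5]{B2}. None of these annihilates any $I_{1/j}$, and we are done.

Suppose instead that $D_m$ is finite dimensional, so that $C=D_m\oplus C'$. Then $D_m$ is spanned by minimal projections of $A$, and each of these generates an elementary ideal. The algebra $C'$ is hereditary and meets $I_{1/m}$ trivially, so it lies in the annihilator $J$ of $I_{1/m}$. If $u=\min(me,1)$, then $(1-u)J\subset I_{1/m}\cap J=\{0\}$, so $J$ has a unit in $A$. Thus $C\subset N(A)$, contrary to hypothesis.
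\end{proof}

A bounded sequence $(y_j)$ in $A$ is \emph{central} if $\|[y_j,a]\|\to0$ for all $a\in A$. The central sequences form a $C^*$-algebra which is preserved by automorphisms of $A$. In an irreducible representation every weak cluster point of a central sequence is a scalar. If $(n_j)$ is a central sequence of positive contractions and $b,c\in A$, then
\begin{equation}
\limsup_j\|(1-n_j)b+n_jc\|\le\max(\|b\|,\|c\|).
\end{equation}
Indeed, these elements differ by a null sequence from $(1-n_j)^{1/2}b(1-n_j)^{1/2}+n_j^{1/2}cn_j^{1/2}$.

It is known that separable algebras outside type I have many central sequences; see \cite{AK} and the methods of \cite{KOS}. We give a direct proof of the version we need.

\begin{lem}
If $A$ is separable and not of type I, then there are an irreducible representation $\pi$ and a central sequence $(y_j)$ of contractions such that $\pi(y_j^*y_j)\to1$ and $\pi(y_j^*)\to0$ strongly.
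\end{lem}

\begin{proof}
By Glimm's theorem there is an irreducible representation $\pi$, on $\cH$ say, whose image contains no non-zero compact operator. We omit $\pi$ from the notation. Fix a unit vector $\xi$. By Glimm's lemma \cite[Lemma 1.4.11]{BO} there is an orthonormal sequence $(\eta_j)$ with $\la a\eta_j,\eta_j\ra\to\la a\xi,\xi\ra$ for all $a\in A$.

Let $\cH^\cU$ be the ultrapower of $\cH$ along a free ultrafilter on $\mathbb N$. The algebra $E=\ell^\infty(A)$ acts irreducibly on $\cH^\cU$, by Kadison's transitivity theorem. We regard $A\subset E$ and $\cH\subset\cH^\cU$ as the constant sequences. The formula $V(a\xi)=(a\eta_j)_j$ defines an isometry of $\cH$ into $\cH^\cU\ominus\cH$. Extend it by $0$ on $\cH^\cU\ominus\cH$. Then $V$ commutes with $A$, $\|V\xi\|=1$ and $V^*\xi=0$.

Since $B(\cH^\cU)$ is a direct summand of $E^{**}$, we may view $V$ as an element of $E^{**}$ which commutes with $A$. By Kaplansky's theorem it is the strong-$*$ limit of a net $(z_\lambda)$ of contractions in $E$. For each $a\in A$, $[z_\lambda,a]\to0$ weakly in the Banach space $E$. Given $\ep>0$ and a finite set $F\subset A$, Mazur's theorem therefore gives a convex combination $z$ of late terms of the net such that
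$$\|z\xi\|>1-\ep,\qquad \|z^*\xi\|<\ep,\qquad \|[z,a]\|<\ep\quad(a\in F).$$
Some coordinate of $z$ satisfies the same inequalities. As $A$ is separable, we obtain a central sequence of contractions with $\|y_j\xi\|\to1$ and $y_j^*\xi\to0$. Then $y_j^*y_j\xi\to\xi$. Strong convergence follows because the sequence is central and $\xi$ is cyclic.
\end{proof}

\section{Results on Quasi-multipliers.}

In this section $A$ is $\sigma$-unital and $A^{**}$ acts on the space $\cH$ of the universal representation.

\begin{lem}
If $T\in QM(A)$ and $eTe\in N(A)$, then $T$ splits.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by $eTe$ in the separable algebra $C^*(e,T)\subset A^{**}$. By Proposition 1.1, $J\subset N(A)\subset A$. Let $p$ be the identity of $J^{**}\subset A^{**}$. Then $p$ commutes with $e$ and $T$, and $pe,pT\in M(J)$. Since $e(1-p)Te=0$ and $e$ has zero kernel, $T=pT$.

The images of $pe$ and $Te^2T^*$ in $M(J)/J$ are orthogonal positive elements. Pedersen \cite{P2} proved that, for any orthogonal positive $x,y$ in the corona of a $\sigma$-unital algebra, there is a positive contraction which acts as the identity on $x$ and annihilates $y$. Lifting it, we get a positive contraction $w\in M(J)$ with $e(p-w)\in J$ and $wTe^2T^*\in J$. The latter implies $wTe\in J$, so $wT\in LM(A)$. Also $e(p-w)T\in JT\subset J$, so $(p-w)T\in RM(A)$. The sum of these two elements is $T$.
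\end{proof}

For $n\ge2$ let $\Sigma_n$ be the rooted tree with $n$ levels in which every vertex not on the last level has a countable infinity of children. Let $\Sigma$ be the disjoint union of these trees. A \emph{branch} of $\Sigma_n$ is a path $\sigma_1,\dots,\sigma_n$ from the root to the last level. The main construction of this section is the following.

\begin{lem}
If $\ell(A)=\infty$, there are mutually orthogonal positive contractions $f_\sigma\in A$ $(\sigma\in\Sigma)$, elements $R_n\in RM(A)$ $(n\ge2)$ and $T\in QM(A)$ with these properties.
\begin{itemize}
\item[(i)] For each $a\in A$, $\|f_\sigma a\|\to0$ as $\sigma$ leaves the finite subsets of $\Sigma$.
\item[(ii)] $\|R_n\|\le1+\log n$ and $\|R_n-R_n^*\|\le4$.
\item[(iii)] For each branch of $\Sigma_n$ there are unit vectors $\xi_1,\dots,\xi_n$ with $f_{\sigma_j}\xi_j=\xi_j$, $T\xi_j=(R_n-R_n^*)\xi_j$, and
$$\la R_n\xi_j,\xi_k\ra=\begin{cases}1/(k-j)&\text{if } j<k,\\ 0&\text{if }j\ge k.\end{cases}$$
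\end{itemize}
\end{lem}

\begin{proof}
Enumerate $\Sigma$ so that parents precede their children. For each vertex $\tau$ in turn we choose a compact interval $J_\tau\subset(0,\infty)$, with spectral projection $p_\tau=\chi_{J_\tau}(e)$, and a hereditary subalgebra $C_\tau=p_\tau C_\tau p_\tau$ of $A$. If $\tau$ is on level $j$ of $\Sigma_n$, we require $C_\tau\not\subset N_{n-j}$. If also $j<n$, we then use Lemma 1.2 to fix mutually orthogonal positive elements $b_{\tau,m}\in C_\tau$ with $I_{1/m}b_{\tau,m}\not\subset N_{n-j-1}$.

Suppose $\tau$ is the $i$th vertex. Take $\delta>0$ less than $2^{-i}$ and less than the left endpoints of all earlier intervals. We will have $J_\tau\subset(0,\delta)$.

Suppose first that $\tau$ is the root of $\Sigma_n$. We have $I_\delta\not\subset N_{n-1}$, since otherwise $A/N_{n-1}$ would be unital and $N_n$ would be $A$. So there is $\varphi\ge0$, supported in a compact interval $J_\tau\subset(0,\delta)$, with $\varphi(e)\notin N_{n-1}$. Let $C_\tau$ be the hereditary subalgebra generated by $\varphi(e)$.

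Now suppose that $\tau$ is on level $j>1$ and has parent $\sigma$. Choose $m>1/\delta$ which has not been used for another child of $\sigma$. Since $I_{1/m}b_{\sigma,m}\not\subset N_{n-j}$, there is an element
$$x=\varphi(e)yb_{\sigma,m}\notin N_{n-j},$$
where $y\in A$ and $\varphi$ is supported in a compact interval $J_\tau\subset(0,\delta)$. Let $\gamma$ be half the norm of $x$ modulo $N_{n-j}$. Let $C_\tau$ be the hereditary subalgebra generated by $(|x^*|-\gamma)_+$, and put $v_\tau=x\,\max(|x|,\gamma)^{-1}$. Then $C_\tau\not\subset N_{n-j}$, $v_\tau$ is a contraction in $A$, and $v_\tau v_\tau^*$ acts as the identity on $C_\tau$. Moreover $v_\tau=p_\tau v_\tau$, and the right support of $v_\tau$ is dominated by the support of $b_{\sigma,m}$. This completes the recursion.

The intervals are disjoint and accumulate only at $0$. So we can take $f_\tau=\varphi_\tau(e)$, where $0\le\varphi_\tau\le1$, $\varphi_\tau=1$ on $J_\tau$, the $\varphi_\tau$ have disjoint supports, and the $i$th support lies in $(0,2^{-i})$. Then (i) follows from (1.1).

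The $v_\tau$ have mutually orthogonal left supports and mutually orthogonal right supports. Hence the sum $S_n$ of the $v_\tau$, over the non-root vertices of $\Sigma_n$, is a contraction in $A^{**}$. Since $\|ep_\tau\|\le2^{-i}$ for the $i$th vertex, the series for $eS_n$ converges in norm, and $S_n\in RM(A)$. As $RM(A)$ is an algebra, it contains
$$R_n=\sum_{r=1}^{n-1}\frac{S_n^r}{r}.$$
The first bound in (ii) is clear. The second follows by dilating $S_n$ to a unitary, since the partial sums of $\sum r^{-1}\sin r\vartheta$ are bounded by $2$.

The projections $q_n=\sum_{\sigma\in\Sigma_n}p_\sigma$ are mutually orthogonal, $R_n=q_nR_nq_n$, and $\sum\|eq_n\|<\infty$. So $T=\sum_n(R_n-R_n^*)$ exists in $A^{**}$, and the series for $eTe$ converges in norm. Thus $T\in QM(A)$.

Given a branch of $\Sigma_n$, choose a unit vector $\xi_n$ in $(C_{\sigma_n}\cH)^-$. Define $\xi_{j-1}=v_{\sigma_j}^*\xi_j$ for $j=n,\dots,2$. By induction $\xi_j$ is a unit vector in $(C_{\sigma_j}\cH)^-\subset p_{\sigma_j}\cH$. Therefore the $\xi_j$ are orthonormal, $S_n^*\xi_j=\xi_{j-1}$ for $j>1$, and $S_n^*\xi_1=0$. This gives (iii).
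\end{proof}

We will twice use the estimate
\begin{equation}
\frac1n\sum_{1\le j<k\le n}\frac1{k-j}=\sum_{r=1}^{n-1}\frac1r-\frac{n-1}n\ \ge\ \log n-1.
\end{equation}

\begin{thm}
For a $\sigma$-unital $C^*$-algebra $A$ the following are equivalent.
\begin{itemize}
\item[(i)] $QM(A)=LM(A)+RM(A)$.
\item[(ii)] $LM(A)+RM(A)$ is norm dense in $QM(A)$.
\item[(iii)] $LM(A)+RM(A)$ is norm closed.
\item[(iv)] $\ell(A)<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
We prove that (iv) implies (i) by induction on $\ell(A)$, the case of length $0$ being trivial. Let $T\in QM(A)$. Its image in $QM(A/N(A))$ splits, by the inductive hypothesis. Left multipliers, and hence also right multipliers, lift along surjections of $\sigma$-unital algebras \cite[Theorem 4.13]{B1}. So there are $L\in LM(A)$ and $R\in RM(A)$ with $e(T-L-R)e\in N(A)$, and Lemma 2.1 shows that $T$ splits.

Clearly (i) implies (ii) and (iii). Now assume $\ell(A)=\infty$ and use the notation of Lemma 2.2. Let $X$ be either $T$ or $R_n-R_n^*$. We claim that for all $L\in LM(A)$ and $R\in RM(A)$,
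\begin{equation}
\log n-1\le2\|R\|+\lceil\log_2n\rceil\,\|X-L-R\|.
\end{equation}
Let $\eta>0$. The elements $Lf_\sigma$ and $f_\sigma R$ lie in $A$. So by Lemma 2.2(i) we can choose a branch of $\Sigma_n$, one vertex at a time, such that $\|f_{\sigma_k}Lf_{\sigma_j}\|<\eta$ and $\|f_{\sigma_j}Rf_{\sigma_k}\|<\eta$ whenever $j<k$. With the corresponding vectors define
$$\rho(Y)=\frac1n\sum_{j<k}\la Y\xi_j,\xi_k\ra,\qquad Y\in A^{**}.$$
Then $\rho(X)\ge\log n-1$ by (2.1), and $|\rho(L)|\le n\eta$. For $R$, the terms with $j>k$ are the small ones. The average $n^{-1}\sum\la R\xi_j,\xi_k\ra$ is bounded by $\|R\|$ both when it runs over all pairs and when it runs over the diagonal. Hence $|\rho(R)|\le2\|R\|+n\eta$.

Finally, sort the pairs $j<k$ by the highest binary digit in which $j-1$ and $k-1$ differ. There are at most $\lceil\log_2n\rceil$ classes. Each class is a union of rectangles $P\times Q$ in which all the sets $P$ and $Q$ are disjoint, and a rectangle contributes at most $n^{-1}(|P||Q|)^{1/2}\|Y\|$ to $|\rho(Y)|$. Therefore $\|\rho\|\le\lceil\log_2n\rceil$. Letting $\eta\to0$ proves (2.2).

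Take $X=T$ and let $n\to\infty$. We get $\|T-L-R\|\ge\log2$ for all $L$ and $R$, so (ii) fails. Next take $X=R_n-R_n^*$. This element splits and has norm at most $4$, but every splitting $L+R$ of it has $2\|R\|\ge\log n-1$. By the open mapping theorem (iii) fails.
\end{proof}

For stable algebras the equivalence of (i) and (iv) is the case settled in \cite{L}. For simple algebras we get a strong form of \cite[Corollary 2.5]{B2}.

\begin{cor}
If $A$ is $\sigma$-unital and simple, but neither unital nor elementary, then some quasi-multiplier of $A$ is not a norm limit of quasi-multipliers that split.
\end{cor}

\section{Results on Perturbations and Concluding Remarks.}

The elements constructed in Lemma 2.2 give non-trivial perturbations. This extends the examples in \cite{J} and \cite{B1}.

\begin{prop}
Let $A$ be $\sigma$-unital with $\ell(A)=\infty$. There are unitaries $U\in A^{**}$ for which $d(A,UAU^*)$ is arbitrarily small, while every isomorphism $\theta$ of $A$ onto $UAU^*$ has $\|\theta-\iota\|>1/40$.
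\end{prop}

\begin{proof}
Put $K=i(R_n+R_n^*)$, $t=1/(16\log n)$ and $U=\exp(tK)$. The element $L=2iR_n^*$ is a left multiplier, and $\|K-L\|\le4$. Since $K$ is skew-adjoint, the Dyson series gives
$$\|\exp(\pm tK)-\exp(\pm tL)\|\le\exp(4t)-1.$$
Each of $W=\exp(\pm tL)$ is a left multiplier, so $WAW^*\subset A$. It follows that $d(A,UAU^*)\to0$ as $n\to\infty$.

Let $\theta$ be an isomorphism of $A$ onto $UAU^*$ and let $\gamma=\|\theta-\iota\|$. Then $\beta=\Ad U^*\circ\theta$ is an automorphism of $A$, and $\|\beta(a)-U^*aU\|\le\gamma\|a\|$. Let $\eta>0$. By Lemma 2.2(i), applied to the elements $\beta^{\pm1}(f_\sigma)$, we can choose a branch of $\Sigma_n$ with $\|\beta(f_{\sigma_j})f_{\sigma_k}\|<\eta$ whenever $j\ne k$. For signs $\ep_1,\dots,\ep_n$ put
$$b=\sum_j\ep_jf_{\sigma_j},\qquad \rho(Y)=\frac1n\sum_{j\ne k}\ep_j\la Y\xi_j,\xi_k\ra.$$
Then $\|b\|\le1$, $b\xi_j=\ep_j\xi_j$, $\|\rho\|\le2$, $\rho(b)=0$ and $|\rho(\beta(b))|\le n^2\eta$. Also
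$$\rho([b,K])=\frac in\sum_{j\ne k}\frac{\ep_j\ep_k-1}{|j-k|}.$$
By averaging over the signs and using (2.1), we can choose them so that $|\rho([b,K])|\ge2(\log n-1)$. Taylor's formula gives $\|U^*bU-b-t[b,K]\|\le2t^2\|K\|^2$. Therefore
$$2\gamma\ge|\rho(U^*bU-\beta(b))|\ge2t(\log n-1)-16t^2(1+\log n)^2-n^2\eta.$$
Let $\eta\to0$. What remains on the right tends to $1/8-1/16$ as $n\to\infty$, so $\gamma>1/40$ for large $n$.
\end{proof}

This says nothing about unital algebras, whose quasi-multipliers all lie in the algebra. To reach them we use the central sequence of Lemma 1.3 in place of the sequence $(f_\sigma)$.

For the next lemma, let $A$ be separable and not of type I. Fix $\pi$ and $(y_j)$ as in Lemma 1.3, a unit vector $\xi$ in the space of $\pi$, and a dense sequence $(a_j)$ in the unit ball of $A$. We again omit $\pi$ from the notation. For a finite set $F=\{k_1<\cdots<k_r\}$ of positive integers let
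$$h(F)=\#\{l<r:\ k_l\text{ is odd and }k_{l+1}\text{ is even}\}.$$
Given a sequence $(x_k)$ in $A$, put $x_F=x_{k_r}\cdots x_{k_1}$, with $x_\emptyset=1$.

\begin{lem}
There are a subsequence $(x_k)$ of $(y_j)$ and self-adjoint elements $H_k$ of $A$ with these properties.
\begin{itemize}
\item[(i)] $\|[H_k-H_m,b]\|\le1+2^{-m}$ whenever $k\ge m$ and $b$ is in the compact set
$$\cC_m=\{\exp(isH_m)\,a_j\exp(-isH_m):\ |s|\le1,\ j\le m\}.$$
\item[(ii)] $\|(H_k-h(F))x_F\xi\|\le1$ whenever $F\subset\{1,\dots,k\}$.
\end{itemize}
\end{lem}

\begin{proof}
We construct a second self-adjoint sequence $(G_k)$ along with $(H_k)$, such that $D_k=G_k-H_k$ satisfies $0\le D_k\le1$. Start with $H_0=G_0=0$. At stage $k$ take $x_k=y_j$ for a large $j$, put $n_k=x_kx_k^*$, and define
\begin{align*}
H_k&=H_{k-1}+D_{k-1}^{1/2}n_kD_{k-1}^{1/2},& G_k&=G_{k-1}&&(k\text{ even}),\\
G_k&=G_{k-1}+(1-D_{k-1})^{1/2}n_k(1-D_{k-1})^{1/2},& H_k&=H_{k-1}&&(k\text{ odd}).
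\end{align*}
In both cases $0\le D_k\le1$. Write $\approx$ for equality up to an error which tends to $0$ in norm as $j\to\infty$, all earlier choices being fixed. Since $(y_j)$ is central,
\begin{equation}
\begin{aligned}
H_k&\approx(1-n_k)H_{k-1}+n_kG_{k-1}&&(k\text{ even}),\\
G_k&\approx(1-n_k)G_{k-1}+n_k(H_{k-1}+1)&&(k\text{ odd}).
\end{aligned}
\end{equation}
We impose two conditions at stage $k$, and show that each holds for all large $j$.

For $m\le k$ and $b\in A$ let
$$\mu_{m,k}(b)=\max\big(\|[H_k-H_m,b]\|,\ \|[G_k-H_m,b]\|\big).$$
The first condition is
\begin{equation}
\mu_{m,k}(b)\le\mu_{m,k-1}(b)+2^{-k}\qquad(m<k,\ b\in\cC_m).
\end{equation}
For even $k$, (3.1) gives
$$[H_k-H_m,b]\approx(1-n_k)[H_{k-1}-H_m,b]+n_k[G_{k-1}-H_m,b].$$
For odd $k$ the same formula holds with $G_k$, $G_{k-1}$, $H_{k-1}$ in place of $H_k$, $H_{k-1}$, $G_{k-1}$, since $1$ commutes with $b$. By (1.2), $\limsup_j\mu_{m,k}(b)\le\mu_{m,k-1}(b)$ for each $b$. The seminorms $\mu_{m,k}$ are bounded independently of $j$, and there are finitely many compact sets $\cC_m$ with $m<k$. So (3.2) holds for large $j$. Since $\mu_{m,m}(b)=\|[D_m-\frac12,b]\|\le\|b\|$, summing (3.2) over $k>m$ yields (i).

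Let $g(F)=h(F)+1$ if $F$ is non-empty with odd largest element, and $g(F)=h(F)$ otherwise. The second condition is
\begin{equation}
\|(H_k-h(F))x_F\xi\|\le1-2^{-k},\qquad\|(G_k-g(F))x_F\xi\|\le1-2^{-k}
\end{equation}
for all $F\subset\{1,\dots,k\}$. It holds for $k=0$. Assume it for $k-1$, and let $F\subset\{1,\dots,k-1\}$ and $\zeta=x_F\xi$.

As $j\to\infty$, $n_k\to0$ strongly. Hence $H_k\zeta\approx H_{k-1}\zeta$ and $G_k\zeta\approx G_{k-1}\zeta$, which gives (3.3) for $F$.

Now let $F'=F\cup\{k\}$, so that $x_{F'}\xi=x_k\zeta$. We have $(1-n_k)x_k\zeta=x_k(1-x_k^*x_k)\zeta\approx0$. If $k$ is even, then (3.1) and centrality give
$$H_kx_k\zeta\approx x_kG_{k-1}\zeta\approx G_kx_k\zeta,\qquad\text{while}\quad h(F')=g(F')=g(F).$$
If $k$ is odd, they give
$$H_kx_k\zeta\approx x_kH_{k-1}\zeta,\qquad G_kx_k\zeta\approx x_k(H_{k-1}+1)\zeta,$$
while $h(F')=h(F)$ and $g(F')=h(F)+1$. Since $\|x_k\|\le1$, in each case (3.3) for $F'$ follows from the inductive hypothesis when $j$ is large. There are only finitely many sets $F$, so the recursion continues, and (3.3) gives (ii).
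\end{proof}

In the next theorem $A$ is embedded in $\ell^\infty(A)/c_0(A)$ as the constant sequences.

\begin{thm}
Let $A$ be a separable $C^*$-algebra which is not of type I, and let $0<t\le1$. There is an injective homomorphism $\alpha_t$ of $A$ into $\ell^\infty(A)/c_0(A)$ such that
$$d(A,\alpha_t(A))\le t,$$
while every isomorphism $\theta$ of $A$ onto $\alpha_t(A)$ satisfies
$$\|\theta-\iota\|\ge1-2t.$$
In particular $A$ is not rigid.
\end{thm}

\begin{proof}
Let $U_k=\exp(itH_k)$, and let $\alpha_t(a)$ be the class of the sequence $(U_kaU_k^*)$. Differentiating $s\mapsto\Ad\exp(i(t-s)H_k)\circ\Ad\exp(isH_m)(b)$ gives
$$\|U_kbU_k^*-U_mbU_m^*\|\le\int_0^t\big\|[H_k-H_m,\ \exp(isH_m)\,b\exp(-isH_m)]\big\|\,ds.$$
Let $j\le m$. Apply this, with Lemma 3.2(i), first to $b=a_j$ and then to $b=U_m^*a_jU_m$. We obtain
$$\|\alpha_t(a_j)-U_ma_jU_m^*\|\le t(1+2^{-m}),\qquad\|\alpha_t(U_m^*a_jU_m)-a_j\|\le t(1+2^{-m}).$$
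Since $m$ can be arbitrarily large and $(a_j)$ is dense in the unit ball, $d(A,\alpha_t(A))\le t$.

Now let $\theta$ be an isomorphism of $A$ onto $\alpha_t(A)$, and put $\gamma=\|\theta-\iota\|$. Then $\theta=\alpha_t\circ\beta$ for an automorphism $\beta$ of $A$. For every non-empty finite set $F$,
$$\limsup_k\|U_k\beta(x_F)U_k^*-x_F\|\le\gamma.$$
By Lemma 3.2(ii), for large $k$ we have $\|U_k^*\xi-\xi\|\le t$ and $\|U_k^*x_F\xi-\exp(-ith(F))x_F\xi\|\le t$. Taking the matrix coefficient at the vectors $\xi$ and $x_F\xi$, we find
\begin{equation}
\Big|\exp(ith(F))\,\la\beta(x_F)\xi,x_F\xi\ra-\|x_F\xi\|^2\Big|\le\gamma+2t.
\end{equation}

The sequence $(x_k^*\beta(x_k))$ is central. So in the representation $\pi$ it converges weakly to a scalar $\lambda$ along some infinite set of odd integers, and to a scalar $\mu$ along some infinite set of even integers. Prescribe the parities of $k_1,\dots,k_r$, with $p$ of them odd and $q$ of them even. This determines $h(F)$. Let $k_r$ tend to infinity through the appropriate one of the two sets, then $k_{r-1}$, and so on. If $F^-=F\setminus\{k_r\}$, then
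$$\la\beta(x_F)\xi,x_F\xi\ra=\la x_{k_r}^*\beta(x_{k_r})\,\beta(x_{F^-})\xi,\ x_{F^-}\xi\ra.$$
By induction on $r$, the iterated limit of this quantity is $\lambda^p\mu^q$. Likewise the iterated limit of $\|x_F\xi\|^2$ is $1$, because $x_k^*x_k\to1$ strongly.

For $0\le l\le p$, use the parity pattern which consists of $l$ pairs (odd, even), followed by $p-l$ even terms and then $p-l$ odd terms. It has $q=p$ and $h(F)=l$. So (3.4) gives
$$|\exp(itl)(\lambda\mu)^p-1|\le\gamma+2t,\qquad l=0,1,\dots,p.$$
Take $p\ge2\pi/t$. Since $t\le1$, one of the numbers $\exp(itl)(\lambda\mu)^p$ has real part at most $0$. Hence $\gamma+2t\ge1$.
\end{proof}

The two algebras in the theorem generate a separable $C^*$-algebra. So they can be represented faithfully on a separable Hilbert space, and there any unitary $u$ which conjugates one onto the other has $\|u-1\|\ge\frac12-t$.

We turn to a positive result. Its proof uses approximate diagonals to intertwine close homomorphisms, as in \cite{CSSWW}.

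\begin{prop}
If a separable $C^*$-algebra $A$ has a finite composition series with dual quotients, then $A$ is rigid.
\end{prop}

\begin{proof}
We use induction on the number of quotients, starting from $A=\{0\}$. Let $I$ be the first ideal of the series, and let $A,B\subset E$ with $d(A,B)$ small. The weak closures of $A$ and $B$ in $E^{**}$ are at least as close, and $M=A^{**}$ is of type I, hence injective. Christensen \cite[\S4]{C} proved that a von Neumann algebra close to an injective one is conjugate to it by a unitary whose distance from $1$ tends to $0$ with the distance between the algebras. (If the two identities differ, they are close projections and can be conjugated first.) So we may assume that $B$ is a weakly dense subalgebra of $M$.

As $I$ is dual, it is an ideal of $M$, and $M(I)=zM$ for a central projection $z$. We claim that $I\subset B$. Let $p$ be a minimal projection in an elementary summand $I'$ of $I$. There is a projection $q\in B$ with $\|p-q\|<1$. Then $q$ is equivalent to $p$ in $M$, so $q\in I'$. Thus $B\cap I'$ is a non-zero ideal of $B$. Since $B$ acts irreducibly on the Hilbert space of $I'$, so does $B\cap I'$, and therefore $B\cap I'=I'$. This proves the claim.

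The subalgebras $A/I$ and $B/I$ of $M/I$ are at least as close as $A$ and $B$. Let $0<\ep<1/4$. If $d(A,B)$ is small enough, the inductive hypothesis gives an isomorphism $\theta:A/I\to B/I$ within $\ep$ of the inclusion. Let $Q=M(I)/I$, and let $\kappa:M/I\to Q$ be induced by multiplication by $z$. The maps $\kappa$ and $\kappa\theta$ extend to unital homomorphisms $\psi_1,\psi_2$ from the unitization $D$ of $A/I$ into $Q$, and $\|\psi_1-\psi_2\|\le2\ep$.

By \cite{H} the nuclear algebra $D$ has an approximate diagonal of norm one. This is a net of finite sums $\sum c_j\otimes d_j$ with $\sum\|c_j\|\|d_j\|\le1$ and $\sum c_jd_j\to1$, which asymptotically commutes with $D$ in the projective tensor norm. The elements $s=\sum\psi_2(c_j)\psi_1(d_j)$ satisfy, as accurately as we like and for any finite set of elements $a\in D$, the conditions
$$\|s-1\|\le2\ep,\qquad\|\psi_2(a)s-s\psi_1(a)\|=0.$$
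The corona of a $\sigma$-unital algebra is countably degree-one saturated \cite{FH}. This means that a countable system of norm conditions on affine expressions in a bounded variable has an exact solution whenever its finite subsystems have arbitrarily good approximate solutions. As $D$ is separable, some $s\in Q$ satisfies our conditions exactly for all $a\in D$. The unitary part $v$ of $s$ satisfies $\psi_2=\Ad v\circ\psi_1$ and $\|v-1\|\le4\ep$. Using its logarithm, lift $v$ to a unitary $V\in zM$ with $\|V-z\|\le4\ep$.

For each $a\in A$ there is now a unique $\Theta(a)\in B$ such that $z\Theta(a)=VaV^*$ and $\Theta(a)+I=\theta(a+I)$. The map $\Theta$ is a homomorphism which restricts to an automorphism of $I$ and induces $\theta$, so it is an isomorphism onto $B$. The natural map of $M$ into $zM\oplus M/I$ is injective, hence isometric. Therefore $\|\Theta-\iota\|\le8\ep$.
\end{proof}

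\begin{cor}
Let $A$ be a separable $C^*$-algebra.
\begin{itemize}
\item[(i)] If $A$ is rigid, then $A$ is of type I and every quasi-multiplier of $A$ splits.
\item[(ii)] If $A$ is simple, then $A$ is rigid if and only if it is elementary.
\item[(iii)] If $A$ is stable, then $A$ is rigid if and only if every quasi-multiplier splits, and this holds if and only if $A$ has a finite composition series with dual quotients.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem 3.3, Proposition 3.1 and Theorem 2.3. A simple algebra of type I is elementary, so (ii) follows from (i) and Proposition 3.4. For (iii), combine (i), Theorem 2.3, Proposition 3.4 and the description of stable algebras of finite length in \S1.
\end{proof}

For instance, if $X$ is compact and metrizable, then $C(X)\otimes\bK$ is rigid exactly when $X$ is countable and has finite Cantor--Bendixson rank.

Theorem 3.3 also has a form which mentions no ambient algebra. For each $a\in A$ choose $\varphi(a)\in A$ with $\|\varphi(a)-\alpha_t(a)\|\le2t\|a\|$. On the unit ball, $\varphi$ is linear, multiplicative and $*$-preserving up to errors of order $t$. Suppose that $t<1/8$ and that an endomorphism $\beta$ satisfies $\|\beta(a)-\varphi(a)\|\le\frac12\|a\|$ for all $a$. Then $\beta$ is injective. It is also surjective, because every contraction lies within $\frac12+3t<1$ of its range. But then $\alpha_t\circ\beta^{-1}$ is within $\frac12+2t<1-2t$ of $\iota$, contrary to the theorem. So approximate homomorphisms of the CAR algebra into itself need not be uniformly near homomorphisms. This contrasts with the Ulam stability results of \cite{MV}, where the domain is finite dimensional or the target is a von Neumann algebra.

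The two necessary conditions in Corollary 3.5(i) are not sufficient in general. The unitization of $C[0,1]\otimes\bK$ is of type I and has length $1$. It is not rigid, because an isomorphism of unitizations which is near the inclusion preserves the canonical character, and so restricts to the original algebras. A description of all rigid separable algebras of type I will therefore need a finer invariant than length, and we leave this problem open.

\end{document}
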